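# The sharp gap condition for gradient regularity of parabolic double phase equations in non-divergence form

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $u_t=(|Du|^q+a(x,t)|Du|^s)\Delta_p^Nu+f$, where $a\ge0$ may vanish and has regularity of order $\kappa$ in $x$. We prove that bounded viscosity solutions satisfy interior $C^{1,\alpha}$ estimates if
$$s-q\le\kappa\max\Big\{1,\frac{p-1}{n-1}\Big\}.$$
Whenever this inequality fails, we construct a bounded solution that is not Lipschitz. If $\inf a>0$, uniform continuity in $x$ suffices for all exponents. No modulus of continuity in time enters the estimates. The method also gives $C^{1,\alpha}$ estimates for $u_t=|Du|^qF(D^2u)+f$, for every $q>-1$ and every uniformly elliptic $F$ with $F(0)=0$.

## 1. Introduction

Let $n\ge2$, $1<p<\infty$ and $-1<q\le s<\infty$. Write $Q_r=B_r\times(-r^2,0)$. We consider
$$u_t=\big(|Du|^q+a(x,t)|Du|^s\big)\Delta_p^Nu+f\quad\text{in }Q_1,\tag{1.1}$$
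where $\Delta_p^Nu=\Delta u+(p-2)|Du|^{-2}D^2u\,Du\cdot Du$. Throughout, $a\ge0$ and $f$ are bounded and continuous. We seek the estimate
$$
\begin{gathered}
|Du|\le C,\qquad |Du(x,t)-Du(y,t')|\le C\big(|x-y|^\alpha+|t-t'|^{\alpha/2}\big),\\
|u(x,t)-u(x,t')|\le C|t-t'|^{(1+\alpha)/2}\qquad\text{in }Q_{1/2}.
\end{gathered}\tag{1.2}
$$
It extends to $t=0$ by continuity. After decreasing $\alpha$, it also gives the time exponent $(1+\alpha)/(2-\alpha q)$ used in [FZ].

### Previous results

For $a=f=0$, the estimate is due to Jin and Silvestre [JS] when $q=0$, and to Imbert, Jin and Silvestre [IJS] when $q>-1$. Bounded source terms were treated in [AP, A, AR].

Fang and Zhang [FZ] introduced (1.1) with $f=0$. They proved the estimate under the assumptions
$$\inf a>0,\qquad a\in C^1(Q_1),\qquad \|D_{x,t}a\|_\infty<\infty.\tag{1.3}$$
Bessa, da Silva and Sá added the source term, for $q\ge0$ in [BSS1] and for $q<0$ in [BSS2]. To my knowledge these are the best available results for (1.1). All three papers assume (1.3), so they exclude the change of phase at $\{a=0\}$, and their exponent $\alpha$ depends on $a$. For the different, divergence form double phase equation, Sen and Siltakoski [SS] proved Lipschitz estimates with a spatially Lipschitz coefficient $a\ge0$.

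For $u_t=|Du|^qF(D^2u)$, gradient Hölder estimates are known for convex or concave $F$ [LLY, LLYZ]. J. Wang [JW] treats nonconvex $F$ and a source term when $q$ is close to $0$ and the ellipticity ratio is close to $1$.

### New results

For $\kappa>0$, we say that $a$ satisfies $(A_\kappa)$ if for every $\delta\in(0,1]$ there is $A_\delta$ such that
$$|a(x,t)-a(y,t)|\le\delta\,a(y,t)+A_\delta|x-y|^\kappa\quad\text{in }Q_1.$$
This is a variant of the weight condition in [BCDM]. It holds in each of the following cases, where the assumption is uniform in $t$:

- $\kappa\le1$ and $a$ is $\kappa$-Hölder in $x$;
- $a^{1/\kappa}$ is Lipschitz in $x$ (use Young's inequality if $\kappa>1$);
- $\inf a>0$ and $a$ is uniformly continuous in $x$, in which case it holds for **every** $\kappa$.

**Theorem 1.** Suppose that $a$ satisfies $(A_\kappa)$ and
$$s-q\le\kappa\max\Big\{1,\frac{p-1}{n-1}\Big\}.\tag{1.4}$$
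Then every bounded viscosity solution of (1.1) satisfies (1.2), with $\alpha=\alpha(n,p,q,s)>0$. The constant $C$ depends only on $n,p,q,s,\kappa$, the numbers $A_\delta$, and the sup norms of $a,f,u$.

By the third case above, Theorem 1 gives the $C^{1,\alpha}$ regularity of [FZ, BSS1, BSS2] for all $q\le s$, with $C^1$ regularity of $a$ replaced by any modulus of continuity in $x$ alone.

**Theorem 2.** Suppose that $\kappa>0$ and (1.4) fails. Put $\beta=1-\kappa/(s-q)\in(0,1)$. There are $a,u\in C(\overline{Q_1})$ such that:

1. $a$ is smooth and positive away from $(0,0)$, and $a^{1/\kappa}$ is Lipschitz in $x$, uniformly in $t$;
2. $u$ is a viscosity solution of (1.1) with $f=0$;
3. $u(x,0)=c|x|^\beta$ with $c>0$, so $Du$ is unbounded in every $Q_r$.

If $j\in\mathbb N$ and $\kappa>j(2+\max\{q,0\})$, then also $a\in C^j(\overline{Q_1})$.

Thus (1.4) is sharp for all $n,p,q,\kappa$, and the positivity assumption in (1.3) cannot simply be deleted. The obstruction is parabolic: for degenerate elliptic analogues no gap condition is needed [DF]. The same threshold occurs in the examples of the Lavrentiev phenomenon in [BDS].

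Our method applies to the more general equation
$$u_t=G(x,t,Du,D^2u)+f,\qquad G(x,t,\xi,X)=H(x,t,|\xi|)\,F(x,t,\xi/|\xi|,X).\tag{1.5}$$
Here $H>0$ and $F$ are continuous and satisfy the following conditions, in which $\|\cdot\|$ is the operator norm.

**(S1)** For $\tau\ge1$ and $\rho>0$, we have $\tau^q\le H(x,t,\tau\rho)/H(x,t,\rho)\le\tau^s$.

**(S2)** For some $0<\lambda\le\Lambda$, suppressing $(x,t)$, we have $F(e,0)=0$ and
$$\lambda\operatorname{tr}P\le F(e,X+P)-F(e,X)\le\Lambda\operatorname{tr}P\quad(P\ge0),$$
$$|F(e,X)-F(e',X)|\le\Lambda|e-e'|\,\|X\|.$$

We measure the dependence on $x$ by
$$\Theta(x,y,t,\rho)=\Big|\frac{H(x,t,\rho)}{H(y,t,\rho)}-1\Big|+\sup_{|e|=1,\ X\ne0}\frac{|F(x,t,e,X)-F(y,t,e,X)|}{\|X\|}.$$

**Theorem 3.** Assume (S1), (S2) and $1\le H(x,t,1)\le K_0$. Suppose that
$$\omega(r):=\sup\Big\{\Theta(x,y,t,\rho):\ 0<|x-y|\le r,\ \ |x-y|\le\rho\le\frac r{|x-y|}\Big\}$$
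tends to $0$ as $r\to0$. Then every bounded viscosity solution of (1.5) satisfies (1.2), with $\alpha=\alpha(n,\lambda,\Lambda,q,s)>0$. The constant $C$ depends in addition only on $K_0,\omega,\|f\|_\infty,\|u\|_\infty$.

The condition on $\omega$ is modelled on that of Hästö and Ok [HO] for variational problems. Theorem 3 covers $u_t=|Du|^qF(D^2u)+f$ with no convexity or smallness assumption. The exponent $\alpha$ comes from compactness, and we do not claim that it is optimal.

### Method

We improve flatness uniformly in the slope, as Imbert and Silvestre [IS1] did for elliptic equations. Compactness comes from the Ishii–Lions method [IL]. Since the coefficients have no uniform modulus in time, we do not identify a limit equation. Instead, we show that a finite difference version of the auxiliary function $Du\cdot e+c|Du|^2$ of [JS] yields a subsolution of a Pucci equation. We then iterate, using $\int H(x_0,t,M)\,dt$ as the time variable at gradient level $M$.

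## 2. Preliminaries

Constants are called *structural* if they depend only on $n,\lambda,\Lambda,q,s$. Put
$$q_*=\min\{1,1+q\},\qquad s_+=\max\{s,0\},\qquad \ell=1+\max\Big\{2,\frac{2+q}{1+q}\Big\}.$$
Note that $(\ell-1)q+\ell-2>0$. For a cylinder $B\times I$, write
$$\operatorname{osc}_x(v;B\times I)=\sup_{t\in I}\operatorname{osc}_Bv(\cdot,t).$$

We use the definition of solution in [FZ]. A continuous $u$ is a subsolution if
$$\liminf_{(x,t)\to(x_0,t_0),\ x\ne x_0}\big(\varphi_t-G(x,t,D\varphi,D^2\varphi)-f\big)\le0$$
whenever $\varphi\in C^2$, $u-\varphi$ has a local maximum at $(x_0,t_0)$, and $D\varphi\ne0$ at nearby points with $x\ne x_0$. Supersolutions are defined symmetrically.

We need only two consequences, with $N=\|f\|_\infty$.

**(V1)** If $\varphi$ is $C^2$ in $x$ and $C^1$ in $t$, and $u-\varphi$ has a local maximum at a point where $D\varphi\ne0$, then $\varphi_t\le G(x,t,D\varphi,D^2\varphi)+N$ there.

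**(V2)** If $g\in C^1$, $A>0$, and $u-g(t)-A|x-x_0|^\ell$ has a local maximum at $(x_0,t_0)$, then $g'(t_0)\le N$.

For $C^2$ test functions these follow from the definition, because $G=O(|x-x_0|^{(\ell-1)q+\ell-2})$ on the test function in (V2). In general, make the maximum strict and mollify $\varphi$ or $g$. In (V2), use (V1) if the perturbed maximum has $x\ne x_0$.

A continuous function satisfying (V1), (V2) and their counterparts at minima will be called an *$N$-solution*. This notion is compatible with $C^1$ changes of the time variable.

**Lemma 2.1.** Let $u$ be an $N$-solution and let $\psi,\varphi_1,\varphi_2$ be $C^2$. Suppose that
$$u(x,t)-u(y,t)-\psi(x-y)-\varphi_1(x,t)-\varphi_2(y,t)$$
has a local maximum at a point where $\xi=D\psi+D\varphi_1$ and $\eta=D\psi-D\varphi_2$ are nonzero. Put $B=D^2\psi+I$ at that point. Then there are symmetric matrices $X,Y$ such that
$$Xv\cdot v-Yw\cdot w\le B(v-w)\cdot(v-w)\qquad(v,w\in\mathbb R^n)\tag{2.1}$$
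and, at that point,
$$\partial_t\varphi_1+\partial_t\varphi_2-2N\le G(x,t,\xi,X+D^2\varphi_1)-G(y,t,\eta,Y-D^2\varphi_2).\tag{2.2}$$

*Proof.* Add quartic terms to make the maximum strict. The functions
$$(u-\varphi_1)(x,t)-(u+\varphi_2)(y,t')-\psi(x-y)-j(t-t')^2$$
have local maxima converging to the given point as $j\to\infty$. Apply the theorem of sums [CIL, Theorem 3.2] in the variables $(x,t)$ and $(y,t')$.

The Hessian of the penalization has no mixed space-time entries. Taking the parameter in that theorem small, we therefore obtain spatial blocks $X_j,Y_j$ satisfying (2.1) for large $j$. By (V1), they satisfy (2.2) with the terms evaluated at the perturbed points.

Since $X_j\le B$ and $-Y_j\le B$, each of the two signed terms on the right of (2.2) is bounded above. Their sum is bounded below, so both are bounded. Uniform ellipticity now bounds $X_j$ and $Y_j$. Pass to a convergent subsequence. ∎

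We abbreviate $H_x=H(x,t,|\xi|)$ and $H_y=H(y,t,|\eta|)$.

**Lemma 2.2.** There are structural constants $\varepsilon_0,C_1>0$ with the following property. Suppose that $\Gamma\ge0$, that $Xv\cdot v-Yw\cdot w\le\Gamma|v-w|^2$ for all $v,w$, and that
$$\varepsilon:=\Theta(x,y,t,|\xi|)+\frac{|\xi-\eta|}{|\eta|}\le\varepsilon_0.$$
Then $H_x\le2H_y$ and
$$G(x,t,\xi,X)-G(y,t,\eta,Y)\le H_y\Big(C_1\Gamma\varepsilon^2-\frac\lambda2\|Y-X\|\Big).$$

*Proof.* Taking $v=w$ gives $X\le Y$. Next take $|w|=1$ and $v=(1\pm\delta)w$, where $0\le\delta\le1$ and the sign is that of $Xw\cdot w$. This gives
$$\delta\|X\|\le\|Y-X\|+\Gamma\delta^2.\tag{2.3}$$
By (S1), $H_x/H_y=1+O(\varepsilon)$. Together with (S2), this yields
$$G(x,t,\xi,X)-G(y,t,\eta,X)\le C_0\varepsilon H_y\|X\|$$
with structural $C_0$. Ellipticity gives
$$G(y,t,\eta,X)-G(y,t,\eta,Y)\le-\lambda H_y\|Y-X\|.$$
Add these inequalities and use (2.3) with $\delta=2C_0\varepsilon/\lambda$. ∎

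Let $\mathcal M^\pm$ be the Pucci operators with given ellipticity constants. We use the following standard form of the Krylov–Safonov weak Harnack inequality; see [LW, IS2], and compare [JS, Proposition 2.3].

**Weak Harnack inequality.** For each $\delta\in(0,1)$ there are $\tau_1,\gamma_1\in(0,1)$, depending only on $\delta,n$ and the ellipticity constants, with this property. If a continuous $V\ge0$ satisfies $V_t\ge\mathcal M^-(D^2V)$ in $Q_r$ in the viscosity sense, and $|\{V\ge A\}\cap Q_r|\ge\delta|Q_r|$, then $V\ge\gamma_1A$ in $Q_{\tau_1r}$.

## 3. An Ishii–Lions inequality

In this section $u$ is an $N$-solution in $Q_1$. Let $b\in\mathbb R^n$, $\mu=1+|b|$ and $v=u-b\cdot x$. Assume
$$H(x,t,\mu)\ge\tfrac12,\qquad\operatorname{osc}_x(v;Q_1)\le S,\qquad S\ge1.$$

Call a concave function $\phi\in C[0,2]\cap C^2(0,2]$ *admissible* if
$$\phi(0)\ge0,\qquad\phi'\ge320S,\qquad\phi'\notin(|b|/4,\,4|b|),\qquad d|\phi''(d)|\le2\phi'(d).$$
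We also allow one corner, near which $\phi$ is the minimum of two $C^2$ functions. At the corner, derivatives refer to either branch.

**Lemma 3.1.** Let $\phi$ be admissible and $\frac12\le R\le\frac{15}{16}$. Suppose that the inequality $v(x,t)-v(y,t)\le\phi(|x-y|)$ fails somewhere in $Q_R$. Then there are $(x,t),(y,t)\in Q_{R+1/16}$ and $\rho$ such that
$$d:=|x-y|>0,\qquad J:=v(x,t)-v(y,t)>\phi(d),\qquad\tfrac12\le\rho/\mu\le2\phi'(d),$$
and
$$\frac{d|\phi''(d)|}{\phi'(d)}\le C_2\,\Theta(x,y,t,\rho)^2+C\,\frac{J+d}{\phi'(d)^{q_*}}.\tag{3.1}$$
Here $C_2$ is structural, and $C$ depends in addition only on $S$ and $N$.

*Proof.* Suppose the inequality fails at $(x_0,y_0,t_0)$, and put $K=256S$. Maximize
$$v(x,t)-v(y,t)-\phi(|x-y|)-K\big(|x-x_0|^2+|y-y_0|^2+(t-t_0)^2\big)-\frac{\delta}{|t|}$$
over $|x-x_0|,|y-y_0|,|t-t_0|\le\frac1{16}$, $t<0$. For small $\delta>0$ the maximum is positive. It is attained at an interior point with $d>0$ and $J>\phi(d)$. If $d$ is the corner, replace $\phi$ by one branch; the point remains a local maximum.

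We apply Lemma 2.1 with $\psi(z)=b\cdot z+\phi(|z|)$. With $e=(x-y)/d$, positivity of the maximum gives
$$|\xi-b-\phi'e|,\ |\eta-b-\phi'e|\le2\sqrt{KJ}\le\phi'/10.\tag{3.2}$$
Admissibility gives $|b+\phi'e|\ge\frac35(|b|+\phi')$. Hence, using (S1) for the last bound,
$$\tfrac12(|b|+\phi')\le|\xi|,|\eta|\le2(|b|+\phi'),\qquad H_x,H_y\ge c\,(\phi')^{q_*-1}.\tag{3.3}$$
In particular $\xi,\eta\ne0$, and $\rho=|\xi|$ is in the stated range. Lemma 2.1 yields $X,Y$ satisfying (2.1) and
$$-2K-2N\le\mathcal G:=G(x,t,\xi,X+2KI)-G(y,t,\eta,Y-2KI).\tag{3.4}$$

Here
$$B=\phi''e\otimes e+\frac{\phi'}d(I-e\otimes e)+I\le\frac{2\phi'}dI.$$
Testing (2.1) with the pair $(e,-e)$ gives $\|Y-X\|\ge4|\phi''|-4$. The number $\varepsilon$ of Lemma 2.2 satisfies $\varepsilon\le\Theta+8\sqrt{KJ}/\phi'$.

If $\varepsilon>\varepsilon_0$, then $d|\phi''|/\phi'\le2\varepsilon^2/\varepsilon_0^2$, which gives (3.1). Otherwise Lemma 2.2 and ellipticity give
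$$\mathcal G\le H_y\Big(2C_1\frac{\phi'}d\varepsilon^2-2\lambda|\phi''|+C\Big).\tag{3.5}$$
Combine this with (3.4), divide by $H_y\phi'/d$, and use (3.3). ∎

The following modification makes a modulus skip the forbidden slopes. Suppose that $g(0)=0$, $g'>0$ and $g''<0$. Define $\widehat g(0)=0$ and
$$\widehat g\,'=\begin{cases}16g'&\text{where }g'>|b|/4,\\ g'&\text{elsewhere.}\end{cases}$$
Then $\widehat g$ is concave, has at most one corner, and its derivative avoids $(|b|/4,4|b|)$. Moreover $\widehat g\le16g$ and $\widehat g\,''/\widehat g\,'=g''/g'$.

## 4. Improvement of flatness

Fix $\bar\gamma\in[\frac12,1)$. In this section structural constants may also depend on $\bar\gamma$.

Let $0<\theta\le\frac12$ and $\mu=1+|b|$. Call $(u,b)$ *$\theta$-normalized* if $u$ is a $\theta$-solution in $Q_1$ for some $H,F$ satisfying (S1), (S2), and
$$H(0,t,\mu)=1,\qquad\operatorname{osc}_x(u-b\cdot x;Q_1)\le1,$$
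$$\Theta(x,y,t,\rho)\le\theta\quad\text{whenever}\quad\theta\le\rho/\mu\le\theta^{-1}|x-y|^{\bar\gamma-1}.\tag{4.1}$$
These conditions imply $\frac12\le H(x,t,\mu)\le2$.

**Lemma 4.1.** There is a structural $L$ such that the following holds for all sufficiently small $\theta$, uniformly in $b$. If $(u,b)$ is $\theta$-normalized, then $v=u-b\cdot x$ satisfies
$$|v(x,t)-v(y,t')|\le L\big(|x-y|+|t-t'|^{1/2}+\theta\big)\quad\text{in }Q_{1/2},\tag{4.2}$$
$$|u(0,t)-u(0,t')|\le L\quad\text{for }t,t'\in(-1,0).\tag{4.3}$$

*Proof. Step 1: a Hölder bound.* Use Lemma 3.1 with $R=\frac{15}{16}$ and $\phi=\widehat g$, where $g=L_1d^{\bar\gamma}$. If $\theta\le1/(32L_1)$, then (4.1) applies at the contact point. Thus (3.1) would give
$$1-\bar\gamma\le C_2\theta^2+CL_1^{-q_*}.$$
This is false if we fix $L_1$ large and then take $\theta$ small. Hence
$$|v(x,t)-v(y,t)|\le32L_1|x-y|^{1/2}\quad\text{in }Q_{15/16}.$$

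*Step 2: an approximate Lipschitz bound.* Use Lemma 3.1 with $R=\frac78$ and $\phi=\theta+\widehat g$, where $g=L_2(d-d^{3/2}/6)$. At a contact point, Step 1 gives $\theta<J\le32L_1\sqrt d$. For $\theta\le1/(64L_2)$, inequalities (3.1) and (4.1) give
$$\sqrt d/8\le C_2\theta^2+CL_1L_2^{-q_*}\sqrt d.$$
Fix $L_2$ so large that this implies $\sqrt d\le16C_2\theta^2$. Then $\theta<512L_1C_2\theta^2$, which is false for small $\theta$. Therefore
$$|v(x,t)-v(y,t)|\le16L_2|x-y|+\theta\quad\text{in }Q_{7/8}.$$

*Step 3: time.* Put $A=32L_2+1$. Let $x_0\in B_{1/2}$ and $r\le\frac14$. Suppose that $\operatorname{osc}_{B_r(x_0)}v(\cdot,t)\le Ar$ for $t_1\le t\le t_2$, where $t_2-t_1\le r^2$. We claim that
$$|v(x_0,t_2)-v(x_0,t_1)|\le Cr.\tag{4.4}$$

If $|b|\ge4\ell A$, put $\tilde v=v$ and $\tilde A=A$. Otherwise put $\tilde v=u$ and $\tilde A=(1+8\ell)A$. In both cases $\operatorname{osc}_{B_r(x_0)}\tilde v(\cdot,t)\le\tilde Ar$. Let $\chi=2\tilde Ar|z|^\ell$, where $z=(x-x_0)/r$.

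In the first case $\frac14\le|b+D\chi|/\mu\le\frac32$, so $|G(x,t,b+D\chi,D^2\chi)|\le C'/r$. In the second case $\mu$ is bounded, and for $z\ne0$,
$$|G(x,t,D\chi,D^2\chi)|\le C'r^{-1}|z|^{(\ell-1)q+\ell-2}\le C'/r.$$
Consider the maximum over $\overline{B_r(x_0)}\times[t_1,t_2)$ of
$$\tilde v-\chi-(C'+1)\frac{t-t_1}r-\frac\delta{t_2-t}.$$
It is not on the lateral boundary, because the value at $x_0$ at the same time is larger. It is not interior, by (V1) and (V2). So it occurs at $t=t_1$. Letting $\delta\to0$ gives the upper bound in (4.4). The lower bound is symmetric.

By Step 2, (4.4) applies in $Q_{1/2}$ for every $r\in[\theta,\frac14]$. This gives (4.2). With $x_0=0$ and $r=\frac14$ it applies at all times, which gives (4.3). ∎

The next lemma is the main step.

**Lemma 4.2.** Let $(u_k,b_k)$ be $\theta_k$-normalized, with $\theta_k\to0$. Assume either that $b_k$ is bounded, and put $c_k=0$, or that $|b_k|\to\infty$, and put $c_k=b_k$. After subtracting constants, a subsequence of $w_k=u_k-c_k\cdot x$ converges uniformly in $Q_{1/2}$ to a function $w$. There is $\zeta\in\mathbb R^n$ such that
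$$\operatorname{osc}_x(w-\zeta\cdot x;Q_r)=o(r)\quad\text{as }r\to0.\tag{4.5}$$

*Proof.* Constants in this proof may depend on the sequence. By (4.2) and the Arzelà–Ascoli argument, a subsequence converges uniformly, and
$$|w(x,t)-w(y,t')|\le C\big(|x-y|+|t-t'|^{1/2}\big).\tag{4.6}$$
Let $m_r=\|Dw\|_{L^\infty(Q_r)}$ and $m=\lim_{r\to0}m_r$. By continuity, every time slice of $w$ in $Q_r$ is $m_r$-Lipschitz. If $m=0$, take $\zeta=0$. Assume from now on that $m>0$.

Let $\mathcal D$ be the set, of full measure, where $w$ is differentiable in $x$. Choose $P_j\in\mathcal D$ with $P_j\to(0,0)$ and $Dw(P_j)\to\zeta$, where $|\zeta|=m$. Put
$$g(\xi)=\zeta\cdot\xi+\tfrac12|\xi|^2,\qquad\text{so that}\qquad g(\zeta)=\tfrac32m^2.$$

Write $\mu_k=1+|b_k|$. In both cases of the lemma there is $c\in(0,1)$ such that, for large $k$ and $m/20\le|z|\le4m$, the number $\rho=|c_k+z|$ satisfies
$$c\le\rho/\mu_k\le c^{-1},\qquad c\le H_k(x,t,\rho)\le c^{-1},\qquad\Theta_k(x,y,t,\rho)\le\theta_k.\tag{4.7}$$
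Let $\mathcal M^\pm$ have ellipticity constants $c\lambda$ and $\Lambda/c$.

*Step 1: a finite difference version of $g(Dw)$.* Set $\sigma=\min\{m/18,c\varepsilon_0/2\}$ and $R=3m+m^2/\sigma$. Fix $r_0\le\frac14$ with $m_{2r_0}\le\frac98m$. For small $h>0$, define on $Q_{r_0}$ the continuous function
$$W_h(x,t)=\max_{|z|,|z'|\le R}\Big\{\frac{w(x+hz'+h\zeta+hz,t)-w(x+hz',t)}h-\frac{|z|^2}2-\sigma|z'|\Big\}.$$
At each point of $\mathcal D$, the difference quotient tends to $Dw\cdot(\zeta+z)$, uniformly in $z,z'$. Hence $W_h\to g(Dw)$ on $\mathcal D\cap Q_{r_0}$ as $h\to0$.

Let $r\le r_0$, and let $h$ be small depending on $r$. In $Q_r$ the expression in braces is at most
$$m_{2r}(m+|z|)-\tfrac12|z|^2-\sigma|z'|.$$
It follows that
$$W_h\le S_r:=m\,m_{2r}+\tfrac12m_{2r}^2\quad\text{in }Q_r,\qquad S_r\to\tfrac32m^2\ \text{ as }r\to0.\tag{4.8}$$
It also follows that, wherever $W_h>\frac54m^2$, every maximizer satisfies $m/9<|z|<3m$.

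*Step 2: a differential inequality.* We claim that, in the viscosity sense,
$$\partial_tW_h\le\mathcal M^+(D^2W_h)+2C_1c^{-3}|DW_h|^2\quad\text{in }\{W_h>\tfrac54m^2\}.\tag{4.9}$$
Let $\varphi$ be smooth, and let $W_h-\varphi$ have a local maximum at a point $(x_0,t_0)$ of this set. Let $(z,z')$ be a maximizer there, and put
$$\bar y=x_0+hz',\qquad\bar x=\bar y+h\zeta+hz.$$
Since $S_{r_0}<2m^2$, the bound in Step 1 gives $\sigma|z'|<m^2$, so $|z'|<R$. Varying $z'$ while keeping $\bar x,\bar y$ fixed shows that
$$W_h(x,t_0)\ge W_h(x_0,t_0)-\sigma|x-x_0|/h$$
near $x_0$. Therefore $h|D\varphi(x_0,t_0)|\le\sigma$.

Keeping $z'$ fixed instead shows that
$$w(x,t)-w(y,t)-\frac{|x-y-h\zeta|^2}{2h}-h\varphi(y-hz',t)$$
has a local maximum at $(\bar x,\bar y,t_0)$. Subtract $|x-\bar x|^4+|y-\bar y|^4+(t-t_0)^2$ and replace $w$ by $w_k$. The resulting functions have local maxima converging to $(\bar x,\bar y,t_0)$.

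Apply Lemma 2.1 to $u_k$ at these points, with $\psi(x)=c_k\cdot x+|x-h\zeta|^2/(2h)$. As $k\to\infty$ with $h$ fixed, the gradients are
$$\xi_k=c_k+z+o(1),\qquad\eta_k=c_k+z-hD\varphi(x_0,t_0)+o(1).$$
Both are covered by (4.7), because $m/9<|z|<3m$ and $h|D\varphi|\le m/18$. For large $k$, Lemma 2.2 applies with $\Gamma=2/h$ and
$$\varepsilon\le c^{-1}h|D\varphi|+o(1)<\varepsilon_0.$$
Together with (2.2) and ellipticity, it gives
$$h\varphi_t\le c^{-1}C_1\frac2h\big(c^{-1}h|D\varphi|\big)^2+h\mathcal M^+(D^2\varphi)+o(1).$$
Letting $k\to\infty$ proves (4.9).

Put $\nu=2C_1/(c^4\lambda)$, which does not depend on $h$. By (4.9),
$$V_h=\exp\big(\nu\max\{W_h,\tfrac54m^2\}\big)$$
satisfies $\partial_tV_h\le\mathcal M^+(D^2V_h)$ where $W_h>\frac54m^2$. At all other points $V_h$ attains its minimum, so the inequality is automatic. Thus it holds throughout $Q_{r_0}$.

*Step 3: convergence of the gradient in measure.* We claim that, for each $\epsilon\in(0,m^2/4)$,
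$$\frac{|\{g(Dw)<\frac32m^2-\epsilon\}\cap Q_r|}{|Q_r|}\to0\quad\text{as }r\to0.\tag{4.10}$$
Otherwise this ratio is at least $2\delta>0$ along a sequence $r\to0$. Fix such an $r$. By Fatou's lemma, for small $h$ the set $\{W_h<\frac32m^2-\epsilon\}$ fills at least a fraction $\delta$ of $Q_r$. On that set,
$$e^{\nu S_r}-V_h\ge A:=e^{3\nu m^2/2}(1-e^{-\nu\epsilon}).$$
By (4.8), $e^{\nu S_r}-V_h$ is a nonnegative supersolution in $Q_r$. The weak Harnack inequality gives
$$V_h\le e^{\nu S_r}-\gamma_1A\quad\text{in }Q_{\tau_1r},$$
with $\tau_1,\gamma_1$ independent of $h$ and $r$. Evaluate at $P_j$, and let $h\to0$ and then $j\to\infty$. We get
$$e^{3\nu m^2/2}\le e^{\nu S_r}-\gamma_1A.$$
Letting $r\to0$ contradicts (4.8). This proves (4.10).

Outside the set in (4.10), almost everywhere in $Q_r$,
$$|Dw-\zeta|^2=2|Dw|^2+m^2-2g(Dw)\le2(m_r^2-m^2)+2\epsilon.$$
Hence the spatial gradients of
$$r^{-1}\big(w(rx,r^2t)-w(0,0)\big)-\zeta\cdot x$$
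tend to zero in $L^2(Q_1)$. By (4.6), these functions are precompact in $C(\overline{Q_1})$. Each of their limits is independent of $x$, which proves (4.5). ∎

**Proposition 4.3.** For every sufficiently small structural $\theta$ the following holds. If $(u,b)$ is $\theta$-normalized, there are $\tau\in[\theta,2^{-1-s_+}]$, $T\in(0,1)$ and $b'\in\mathbb R^n$ such that $|b'-b|\le1/\theta$ and
$$\int_{-T}^0H(0,t,|b'|+\tfrac12)\,dt=\tau^2,\qquad\operatorname{osc}_x\big(u-b'\cdot x;B_\tau\times(-T,0)\big)\le\frac\tau2.$$

*Proof.* Suppose there are counterexamples $(u_k,b_k)$ with $\theta_k\to0$. Pass to a subsequence to which Lemma 4.2 applies, and put $b_k'=c_k+\zeta$.

The differences $b_k'-b_k$ are bounded. The ratios $(|b_k'|+\frac12)/\mu_k$ are bounded above and away from zero. By (S1), there is $D\ge1$ such that
$$D^{-2}\le H_k(0,t,|b_k'|+\tfrac12)\le D^2.$$
Using (4.5), fix $\tau\le\min\{2^{-1-s_+},1/(2D)\}$ with $\operatorname{osc}_x(w-\zeta\cdot x;Q_{D\tau})\le\tau/4$. The time $T_k$ defined by the integral identity is at most $D^2\tau^2$. By uniform convergence, the conclusion holds for large $k$. This is a contradiction. ∎

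## 5. Iteration and proof of Theorem 3

**Proposition 5.1.** Assume (S1), (S2) and $1\le H(x,t,1)\le K_0$. Let $u$ be a bounded $N$-solution in $Q_1$. Suppose that, for some $0<\gamma\le\bar\gamma$ and $K_1\ge1$,
$$|u(x,t)-u(y,t)|\le K_1|x-y|^\gamma\quad\text{in }Q_{3/4}.$$
Suppose also that, for every $K'$,
$$\lim_{r\to0}\ \sup\big\{\Theta(x,y,t,\rho):\ 0<d=|x-y|\le r,\ \ d\le\rho\le K'd^{\gamma-1}\big\}=0.\tag{5.1}$$
Then (1.2) holds with $\alpha=\alpha(n,\lambda,\Lambda,q,s,\bar\gamma)$. The constant $C$ depends in addition only on $K_0,K_1,\gamma,N,\|u\|_\infty$ and the rates in (5.1).

*Proof.* Fix $\theta$ for which Lemma 4.1 and Proposition 4.3 hold, and define $\alpha$ by $\theta^{3\alpha}=\frac12$. Choose $r_0>0$ such that
$$r_0\le\theta/2,\qquad K_1r_0\le\tfrac1{16},\qquad Nr_0(3/\theta)^{1+s_+}\le\theta,$$
and such that the supremum in (5.1) is at most $\theta$ for $r=2r_0$ and $K'=12K_1\theta^{-2}$. Put
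$$E_0=2K_1r_0^{\gamma-1},\qquad E_j=2^{-j}E_0,\qquad\xi_0=0.$$

Fix $(x_0,t_0)\in Q_{5/8}$. We construct $r_j,\xi_j,T_j$ such that, with $M_j=|\xi_j|+E_j$ and $\mathcal Q_j=B_{r_j}(x_0)\times(t_0-T_j,t_0)\subset Q_{3/4}$,
$$\int_{t_0-T_j}^{t_0}H(x_0,t,M_j)\,dt=r_j^2,\qquad\operatorname{osc}_x(u-\xi_j\cdot x;\mathcal Q_j)\le E_jr_j,\tag{5.2}$$
$$\theta\le r_{j+1}/r_j\le2^{-1-s_+},\qquad|\xi_{j+1}-\xi_j|\le E_j/\theta,\qquad T_{j+1}<T_j.\tag{5.3}$$

For $j=0$ we have $H(x_0,t,E_0)\ge1/E_0$. So $T_0\le r_0^2E_0\le\frac18$ and $\mathcal Q_0\subset Q_{3/4}$. The Hölder bound gives (5.2).

Suppose the construction has reached step $j$. Then $E_j\le M_j\le\bar M:=3E_0/\theta$. Map $\mathcal Q_j$ onto $Q_1$ by
$$\tilde x=\frac{x-x_0}{r_j},\qquad\tilde t=-\frac1{r_j^2}\int_t^{t_0}H(x_0,t',M_j)\,dt'.$$
The function $\tilde u=u/(E_jr_j)$ is an $\tilde N$-solution for
$$\tilde H(\tilde x,\tilde t,\rho)=\frac{H(x,t,E_j\rho)}{H(x_0,t,M_j)},\qquad\tilde F(\tilde x,\tilde t,e,X)=\frac{r_j}{E_j}F\Big(x,t,e,\frac{E_j}{r_j}X\Big),$$
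where $\tilde N=\sup_tNr_j/(E_jH(x_0,t,M_j))$. Conditions (S1) and (S2) are preserved.

We check that $(\tilde u,b)$ is $\theta$-normalized for $b=\xi_j/E_j$. Here $\mu=M_j/E_j$, so the normalization of $\tilde H$ and the oscillation bound are immediate. By (S1),
$$E_jH(x_0,t,M_j)\ge E_j\Big(\frac{M_j}{\bar M}\Big)^{s_+}H(x_0,t,\bar M)\ge\Big(\frac{E_j}{\bar M}\Big)^{1+s_+}=\Big(\frac{\theta\,2^{-j}}3\Big)^{1+s_+}.$$
Since $r_j\le2^{-j(1+s_+)}r_0$, this gives $\tilde N\le\theta$.

In the original variables, (4.1) concerns distances $d\le2r_j$ and levels
$$\theta M_j\le\rho\le\theta^{-1}M_j(d/r_j)^{\bar\gamma-1}.$$
We have
$$\theta M_j\ge2r_j,\qquad M_j\le6K_1\theta^{-1}r_j^{\gamma-1},\qquad(d/r_j)^{\bar\gamma-1}\le2(d/r_j)^{\gamma-1}.$$
So these levels satisfy $d\le\rho\le K'd^{\gamma-1}$, and (4.1) follows from the choice of $r_0$.

Apply Proposition 4.3. Set $r_{j+1}=\tau r_j$ and $\xi_{j+1}=E_jb'$, and let $t_0-T_{j+1}$ correspond to $\tilde t=-T$. Since $M_{j+1}=E_j(|b'|+\frac12)$, this completes the induction.

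*Regularity in space.* By (5.3), $\xi_j$ converges to a vector $\xi_\infty$, with $|\xi_j-\xi_\infty|\le C2^{-j}$. Also $2^{-j}\le(r_j/r_0)^\alpha$, and consecutive radii are comparable. Letting $t\to t_0$ in (5.2) gives
$$|u(x,t_0)-u(x_0,t_0)-\xi_\infty\cdot(x-x_0)|\le C|x-x_0|^{1+\alpha}.\tag{5.4}$$
Thus $Du(x_0,t_0)=\xi_\infty$ exists and is bounded.

*Regularity in time.* The function $\rho H(x_0,t,\rho)$ increases in $\rho$, so $H(x_0,t,M_j)\le C2^j$. Hence
$$T_{j+1}\ge c\,2^{-j}r_j^2\ge c'\theta^{3j}.$$
If $t_0-t\in(0,T_j)$, then (4.3) gives $|u(x_0,t)-u(x_0,t_0)|\le LE_jr_j$. For $T_{j+1}\le t_0-t<T_j$ we obtain
$$|u(x_0,t)-u(x_0,t_0)|\le C(2^{-j}r_j^2)^{1/2}\,2^{-j/2}\le C|t-t_0|^{(1+\alpha)/2}.\tag{5.5}$$
If $0<t_0-t<T_j$ for all $j$, the left side vanishes. If $t_0-t\ge T_0$, the final bound follows from the boundedness of $u$.

Finally, take $(x,t),(y,t')\in Q_{1/2}$ with $r=|x-y|+|t-t'|^{1/2}<\frac18$. Compare the two expansions (5.4) on $B_r(x)$, using (5.5). This gives $r|Du(x,t)-Du(y,t')|\le Cr^{1+\alpha}$, and (1.2) follows. ∎

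**Proof of Theorem 3.** Put $S=1+2\|u\|_\infty$. Choose $r_1\le\frac12$ with $C_2\omega(r_1)^2\le\frac14$, and set $\gamma=r_1/(2S)\le\frac14$. Use Lemma 3.1 with $b=0$, $R=\frac34$ and $\phi=Ld^\gamma$. (A small exponent is also used to control the test gradient in [BSS2].)

At a contact point $Ld^\gamma<S$, so $d\le r_1$ if $L$ is large. Moreover,
$$d\le\tfrac12\le\rho\le2\gamma\phi(d)/d\le r_1/d.$$
Thus (3.1) would give $\frac34\le\frac14+C(L\gamma)^{-q_*}$, which is false for large $L$. So $u$ is $\gamma$-Hölder in $x$ in $Q_{3/4}$.

The supremum in (5.1) is at most $\omega(\max\{r,K'r^\gamma\})$, which tends to zero. Apply Proposition 5.1 with $\bar\gamma=\frac12$. ∎

## 6. Proof of Theorem 1

Take $H=\rho^q+a\rho^s$ and $F(e,X)=\operatorname{tr}X+(p-2)Xe\cdot e$. Then (S1) and (S2) hold, with $\lambda,\Lambda$ depending only on $p$. Condition $(A_\kappa)$ gives
$$\Theta(x,y,t,\rho)=\frac{|a(x,t)-a(y,t)|\,\rho^{s-q}}{1+a(y,t)\rho^{s-q}}\le\delta+A_\delta|x-y|^\kappa\rho^{s-q}.\tag{6.1}$$
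If $p\le n$, then (1.4) says $s-q\le\kappa$. Hence $\omega(r)\le\delta+A_\delta r^\kappa$ for every $\delta$, and Theorem 3 applies.

Now let $p>n$, and put
$$\beta_0=\frac{p-n}{p-1},\qquad\bar\gamma=\frac{1+\beta_0}2.$$
Condition (1.4) becomes $(1-\beta_0)(s-q)\le\kappa$. It suffices to prove a spatial Hölder estimate in $Q_{3/4}$ with some exponent $\gamma\in(\beta_0,\bar\gamma]$. Indeed, then $(1-\gamma)(s-q)<\kappa$, so (6.1) implies (5.1). Proposition 5.1 then gives an exponent $\alpha$ depending only on $n,p,q,s$.

We use the contact point and matrices from the proof of Lemma 3.1, with $b=0$. Write
$$F_x=F(\xi/|\xi|,X+2KI),\qquad F_y=F(\eta/|\eta|,Y-2KI).$$
By (2.1), $X\le B$ and $-Y\le B$. By (3.2), the directions of $\xi$ and $\eta$ differ from $e$ by at most $C/\phi'$. Since $F$ is linear in the matrix, we get the first of the inequalities
$$\max\{F_x,-F_y\}\le(p-1)\phi''+(n-1)\frac{\phi'}d+\frac Cd,\qquad-C\le H_xF_x-H_yF_y.\tag{6.2}$$
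The second is (3.4).

*Step 1: the exponent $\beta_0$.* Take $R=\frac78$ and $\phi=L(d^{\beta_0}-\beta_0d/4)$. This is admissible for large $L$, and
$$(p-1)\phi''+(n-1)\frac{\phi'}d=-\frac{L\beta_0(n-1)}{4d}.$$
Thus $F_x,-F_y\le-cL/d$ for large $L$. Since $\phi'\le2L/d$, inequalities (3.3) and (6.2) give $(L/d)^{q_*}\le C$. This is impossible for large $L$. Therefore
$$|u(x,t)-u(y,t)|\le C|x-y|^{\beta_0}\quad\text{in }Q_{7/8}.\tag{6.3}$$

*Step 2: a larger exponent.* Take $R=\frac34$ and $\phi=Ld^\gamma$, with $\beta_0<\gamma\le\bar\gamma$. At a contact point, (6.3) gives
$$\phi'\le J/d\le Cd^{\beta_0-1}.$$
Use (6.1) with $\delta=1$, in both orders of $x,y$. Together with (3.3), (S1) and $(1-\beta_0)(s-q)\le\kappa$, it gives
$$C_3^{-1}\le H_x/H_y\le C_3,$$
where $C_3$ is independent of $L$ and $\gamma$.

Inequality (3.5) is algebraic, so it also applies to the operator with $H\equiv1$. For that operator $\varepsilon\le C/\phi'$. Hence, for large $L$,
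$$F_x-F_y\le-\lambda(1-\bar\gamma)\frac{\phi'}d.$$
Let $\underline H=\min\{H_x,H_y\}$. Using the first inequality in (6.2), we find
$$
\begin{aligned}
H_xF_x-H_yF_y&\le\underline H\big(F_x-F_y+C_3\max\{F_x,-F_y,0\}\big)\\
&\le\underline H\,\frac{\phi'}d\Big(-\lambda(1-\bar\gamma)+C_3(p-1)(\gamma-\beta_0)+\frac C{\phi'}\Big).
\end{aligned}
$$
Fix $\gamma\in(\beta_0,\bar\gamma]$ with $C_3(p-1)(\gamma-\beta_0)\le\lambda(1-\bar\gamma)/2$. By (3.3), the right side tends to $-\infty$ as $L\to\infty$, uniformly in $d$. This contradicts (6.2) for large $L$, and proves the required Hölder estimate. ∎

## 7. Proof of Theorem 2

The auxiliary notation in this section is independent of the earlier sections. Put
$$\beta=1-\frac\kappa{s-q},\qquad\nu=\frac{n-1}{p-1},\qquad\delta=\nu+\beta-1,\qquad\sigma=2+q(1-\beta).$$
The failure of (1.4) says exactly that $\beta>0$ and $\delta>0$. Also $\sigma>1>\beta$.

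We look for a self-similar pair
$$u=R^\beta U(|x|/R),\qquad a=R^\kappa\mathcal A(|x|/R),\qquad R=(-\sigma t)^{1/\sigma}.\tag{7.1}$$
For a profile $U(r)$ with $U'>0$, define
$$\mathcal ZU=rU'-\beta U,\qquad\mathcal LU=(p-1)U''+\frac{n-1}rU',\qquad k_U=\frac{\mathcal ZU}{(U')^q\mathcal LU}.$$
Then
$$u_t=R^{\beta-\sigma}\mathcal ZU,\qquad|Du|^q\Delta_p^Nu=R^{\beta-\sigma}(U')^q\mathcal LU,\qquad a|Du|^{s-q}=\mathcal A\,(U')^{s-q}.$$
So, for $x\ne0$, equation (1.1) with $f=0$ holds if
$$k_U=1+\mathcal A\,(U')^{s-q}.\tag{7.2}$$
We construct $U$ with $\mathcal LU>0$ and $k_U>1$, and then define $\mathcal A$ by (7.2).

*Step 1: the inner profile.* We solve (7.2) near $r=0$ with $\mathcal A=1$. Put $m=\nu(1+q)$ and $V=(U')^{1+q}$, so that
$$(U')^q\mathcal LU=\frac{p-1}{1+q}\Big(V'+\frac mrV\Big).$$
Write $V=rg(r)$ and $U=-1+\int_0^r(zg(z))^{1/(1+q)}dz$. It suffices to solve
$$g(r)=\frac{1+q}{p-1}\int_0^1y^m\,\frac{\mathcal ZU}{1+(U')^{s-q}}(ry)\,dy.$$
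Let $g_0=(1+q)\beta/((p-1)(m+1))$, and consider the set of $g\in C[0,r_*]$ with $|g-g_0|\le g_0/2$. On this set, $\mathcal ZU-\beta$ and $(U')^{s-q}$ tend uniformly to zero as $r_*\to0$. So do their Lipschitz constants with respect to $g$. For small $r_*$, the right side is therefore a contraction of this set into itself.

The resulting profile $U_1$ is smooth for $r>0$, and the equation gives $V'\to g_0>0$ as $r\to0$. After decreasing $r_*$, we have
$$U_1<0<U_1',\qquad U_1''>0,\qquad k_{U_1}>1\qquad\text{on }(0,r_*].$$
Moreover $rU_1'/|U_1|\to0$ as $r\to0$.

*Step 2: the outer profile.* Fix $0<\epsilon<\min\{\beta,\delta\}/\sigma$. For $r>0$ set
$$P=(1+r^{-\sigma})^\epsilon,\qquad I(r)=-\int_r^\infty z^\beta P'(z)\,dz,\qquad U_2=\frac{r^\beta P-I}\beta.$$
Direct computation gives $U_2'=r^{\beta-1}P>0$, $U_2''<0$, $\mathcal ZU_2=I>0$, and
$$\mathcal LU_2=(p-1)\frac{U_2'}r\Big(\delta-\frac{\epsilon\sigma}{1+r^\sigma}\Big)>0.$$
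Since $\epsilon\sigma<\beta$, the limit $I(0+)$ is finite and positive. Therefore, as $r\to0$,
$$U_2\to-I(0+)/\beta<0,\qquad rU_2'\to0,\qquad k_{U_2}\to0.$$
For large $r$, expand $P$ in powers of $r^{-\sigma}$. Each of
$$r^{-\beta}U_2,\qquad r^{1-\beta}U_2',\qquad r^{\sigma-\beta}I,\qquad k_{U_2}\tag{7.3}$$
is a convergent power series in $r^{-\sigma}$ with positive constant term. For $k_{U_2}$ this uses the identity $1+\beta-\sigma=(\beta-1)(1+q)$.

*Step 3: gluing.* The function $k_{U_2}$ is positive, tends to $0$ at $0$, and has a positive limit at infinity. So there are arbitrarily small $r_2$ with
$$k_{U_2}(r)\ge k_{U_2}(r_2)\quad\text{for all }r\ge r_2.$$
Indeed, take the last point at which $k_{U_2}$ equals a given small number.

Choose such an $r_2$ so small that $U_2(r_2)<0$ and, by the intermediate value theorem,
$$\frac{r_1U_1'(r_1)}{U_1(r_1)}=\frac{r_2U_2'(r_2)}{U_2(r_2)}$$
for some $r_1\in(0,r_*)$. Then
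$$\tilde U(r)=\frac{U_1(r_1)}{U_2(r_2)}\,U_2\Big(\frac{r_2r}{r_1}\Big)$$
has the same value and first derivative as $U_1$ at $r_1$.

Since $\tilde U''(r_1)<0<U_1''(r_1)$, we have $0<\mathcal L\tilde U(r_1)<\mathcal LU_1(r_1)$. Also $k_{\tilde U}(r)$ is a positive constant times $k_{U_2}(r_2r/r_1)$. Consequently,
$$k_{\tilde U}(r)\ge k_{\tilde U}(r_1)>k_{U_1}(r_1)>1\quad\text{for }r\ge r_1.\tag{7.4}$$
Let $U=U_1$ on $[0,r_1]$ and $U=\tilde U$ on $[r_1,\infty)$.

It remains to remove the jump of $U''$ at $r_1$. The conditions $0<\mathcal LU<\mathcal ZU/(U')^q$ say that $U''$ lies in an open interval whose endpoints depend continuously on $(r,U,U')$. Both one-sided values of $U''$ lie in this interval at $r_1$.

Take a smooth cutoff $0\le\chi\le1$, equal to $1$ near $r_1$ and with sufficiently small support. Let $\varrho_h$ be a mollifier, and replace $U$ by $\chi(U*\varrho_h)+(1-\chi)U$. As $h\to0$, this function converges to $U$ in $C^1$, and its second derivative is
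$$\chi(U''*\varrho_h)+(1-\chi)U''+o(1).$$
Since intervals are convex, the strict inequalities persist for small $h$. We obtain a profile that is smooth on $(0,\infty)$ and satisfies $U'>0$, $\mathcal LU>0$ and $k_U>1$.

*Step 4: the coefficient.* Define $\mathcal A=(k_U-1)(U')^{q-s}$. It is smooth and positive, and it equals $1$ near $0$. By (7.3) and (7.4), for large $r$ both $r^{-\kappa}\mathcal A$ and $r^{-\beta}U$ are power series in $r^{-\sigma}$ with positive constant terms.

In (7.1) we have $r^{-\sigma}=-\sigma t|x|^{-\sigma}$. Thus $a$ and $u$ extend smoothly to $t=0$ for $x\ne0$, with
$$a(x,0)=c'|x|^\kappa,\qquad u(x,0)=c|x|^\beta,\qquad c,c'>0.$$
Under $(x,t)\mapsto(\tau x,\tau^\sigma t)$, they are homogeneous of degrees $\kappa$ and $\beta$. So both extend continuously by $0$ at the origin.

The function $a$ is smooth and positive on $(\mathbb R^n\times(-\infty,0])\setminus\{(0,0)\}$. The spatial gradient of $a^{1/\kappa}$ is homogeneous of degree zero, hence bounded. Every derivative of $a$ of order at most $j$ is homogeneous of degree at least $\kappa-j\sigma$. Since $\sigma\le2+\max\{q,0\}$, this proves the assertion about $C^j$.

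*Step 5: the equation on the axis.* For $x\ne0$, $u$ is a classical solution with $Du\ne0$. Fix $t_0<0$. Near $(0,t_0)$ the function $u$ is $C^1$, and $Du(0,t_0)=0$. Put
$$c_0=u_t(0,t_0),\qquad w=u(\cdot,t_0)-u(0,t_0).$$
Then $w>0$ for $x\ne0$. Since $s>q$, the equation gives $|Dw|^q\Delta_p^Nw\to c_0$ as $x\to0$.

Let $u-\varphi$ have a local maximum at $(0,t_0)$, where $\varphi\in C^2$ and $D\varphi\ne0$ for $x\ne0$. Then $D\varphi(0,t_0)=0$ and $\varphi_t(0,t_0)=c_0$. For $0<\vartheta<1$, the function $\vartheta w-\varphi(\cdot,t_0)$ has a strict local maximum at $0$. Hence, as $z\to0$ with $z\ne0$, the function $\vartheta w(\cdot-z)-\varphi(\cdot,t_0)$ has local maxima $x_z\to0$. At these points
$$D\varphi(x_z,t_0)=\vartheta Dw(x_z-z).$$
The left side vanishes exactly when $x_z=0$, and the right side exactly when $x_z=z$. Since $z\ne0$, neither vanishes. Comparing Hessians gives
$$|D\varphi|^q\Delta_p^N\varphi\,(x_z,t_0)\ge\vartheta^{1+q}c_0+o(1).$$
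Also $a|D\varphi|^{s-q}\to0$ at these points. The lower limit in the definition of subsolution is therefore at most $c_0(1-\vartheta^{1+q})$. Let $\vartheta\uparrow1$.

The supersolution inequality follows in the same way, using minima and $\vartheta\downarrow1$. Thus $u$ is a viscosity solution, and Theorem 2 is proved. ∎
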